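\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{rema}[lem]{Remark}
\newtheorem{defi}[lem]{Definition}

\begin{document}
\title{Clean Leavitt path algebras and clean exchange rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Leavitt path algebra of an arbitrary graph over any
field is clean if and only if the graph satisfies condition (K), and we
determine the clean Leavitt path algebras over every commutative ring.
The proof rests on a description of the clean elements of a separative
exchange ring. We also show that simple exchange rings and exchange
rings of stable rank one are clean.
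\end{abstract}

\maketitle

\section*{Introduction}

Aranda Pino, Pardo and Siles Molina proved in \cite[Theorem 4.5]{APS}
that the Leavitt path algebra $L_K(E)$ of a countable row-finite graph
is an exchange ring precisely when $E$ satisfies condition (K). The
row-finiteness hypothesis was removed by Abrams and Aranda Pino
\cite{AA}, and the countability hypothesis by Goodearl \cite{G}.

A unital ring is \emph{clean} if each of its elements is the sum of an
idempotent and a unit. The notion is due to Nicholson \cite{N}, who
showed that clean rings are exchange rings; it was extended to nonunital
rings in \cite{NZ}. Cleanness is strictly stronger than the exchange
property, by an example of Bergman (see \cite{CY}), and unlike the
exchange property it does not pass to corners \cite{St}. The problem of
deciding which Leavitt path algebras are clean is recorded as a long
standing one by Va\v{s} \cite{Vas}, who settles its graded version for
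unital algebras. Acyclic graphs give clean algebras, because these are
locally matricial \cite{AR}. As far as we know, cleanness has not been
established for any graph containing a cycle, not even for the Leavitt
algebra $L_K(1,2)$.

The aim of this paper is to solve that problem. The main result appears
in Section 5:

\medskip

{\bf Theorem \ref{main}.} {\it For an arbitrary graph $E$ and any field
$K$, the following conditions are equivalent:
\begin{enumerate}
\item $L_K(E)$ is clean.
\item $L_K(E)$ is an exchange ring.
\item $E$ satisfies condition (K).
\item $pM_n(L_K(E))p$ is clean for every $n\ge 1$ and every idempotent
$p\in M_n(L_K(E))$.
\end{enumerate}}

\medskip

The closest earlier result is the recent theorem of Cui, Ma and Yuan
\cite{CMY} that unital $C^*$-algebras of real rank zero are clean. Their
proof depends on positivity and on norm estimates, which have no
counterpart over an arbitrary field. Our method is to attach to an
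element a pair of projective modules, in such a way that the element is
clean as soon as the two modules are isomorphic. The pair comes from an
invertible bordered matrix, a device familiar in spectral theory as a
Grushin problem \cite{SZ}. We also borrow the Schur complement argument
by which Han and Nicholson \cite{HN} showed that matrix rings over clean
rings are clean, and the well-known trick of altering an idempotent in
an off-diagonal corner, which is used in \cite{CMY} as well.

The paper has six sections. The first collects the results that we
quote. Borders are introduced in Section 2, where they give at once that
exchange rings of stable rank one are clean (Corollary \ref{srone}).
This answers a question recorded in \cite{CP}, and extends the theorem
of Camillo and Khurana \cite{CK} on unit-regular rings. In Section 3 we
associate with each element $x$ an ideal $D(x)$, which measures how far
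$x$ is from commuting with all idempotents. The element $x$ is always
clean modulo $D(x)$, and Section 4 shows that, in the separative case,
the only thing left to do is to lift a unit:

\medskip

{\bf Theorem \ref{criterion}.} {\it Let $R$ be a unital exchange ring
and let $x\in R$.
\begin{enumerate}
\item If $D(x)=R$, then $x$ is clean.
\item If $R$ is separative, then $x$ is clean if and only if
$x-e-u\in D(x)$ for some idempotent $e$ and some unit $u$ of $R$.
\end{enumerate}}

\medskip

In particular, every unital simple exchange ring is clean, whether or
not it is separative (Corollary \ref{simple}). Leavitt path algebras
over fields are treated in Section 5. Finally, Section 6 allows
coefficients in any nonzero commutative ring $k$: for a nonempty graph
$E$, the algebra $L_k(E)$ is clean if and only if it is an exchange
ring, and this happens exactly when either $E$ is acyclic and $k$ is an
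exchange ring, or $E$ satisfies condition (K) and $k$ has Krull
dimension zero (Theorem \ref{coeff}).

\section{Preliminaries}

Until the end of Section 4, $R$ denotes a unital exchange ring. Modules
are right $R$-modules, and they are finitely generated and projective
unless we say otherwise. Maps are written on the left, so that
$R=\End(R_R)$. We write $N\lesssim M$ if $N$ is isomorphic to a direct
summand of $M$. For an ideal $I$, two maps $M\to N$ are \emph{congruent
modulo $I$} if their difference takes values in $NI$, and
$x\in\End(M)$ is \emph{invertible modulo $I$} if it induces an
automorphism of $M/MI$. The \emph{trace ideal} $\tr(F)$ is the sum of
the images of all maps $F\to R$. It is the smallest ideal $I$ such that
$FI=F$.

The following facts can be found in \cite{N} and \cite[Section 1]{AGOP}.
The exchange property passes to factor rings, corners and matrix rings,
so each $S=\End(M)$ is an exchange ring. Thus, for $s\in S$ there is an
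idempotent $g\in sS$ with $1-g\in(1-s)S$, and the same holds with left
ideals. Idempotents lift modulo every ideal of $S$, and so do finite
families of orthogonal idempotents with sum $1$. If $W\lesssim F^n$,
then $W=W_1\oplus\dots\oplus W_n$ with $W_j\lesssim F$ for all $j$.

The ring $R$ is \emph{separative} if
$P\oplus P\cong P\oplus Q\cong Q\oplus Q$ implies $P\cong Q$. By
\cite[Lemma 2.1]{AGOP}, this is equivalent to the following: if
$P\oplus T\cong Q\oplus T$, with $T\lesssim P^n$ and $T\lesssim Q^n$ for
some $n$, then $P\cong Q$.

We will use the exchange property through two standard lemmas.

\begin{lem}\label{split}
Let $X_1,X_2$ be arbitrary modules, and let $\varphi_i:X_i\to N$ be maps
such that $\varphi_1X_1+\varphi_2X_2=N$. Then there are direct summands
$Y_i$ of $X_i$ such that $(\varphi_1,\varphi_2):Y_1\oplus Y_2\to N$ is
an isomorphism.
\end{lem}
\begin{proof}
As $N$ is projective, $1_N=\varphi_1\psi_1+\varphi_2\psi_2$ for some
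maps $\psi_i:N\to X_i$. Choose idempotents $g_i=\varphi_i\psi_it_i$,
with $t_i\in\End(N)$ and $g_1+g_2=1$. Put $\theta_i=\psi_it_ig_i$ and
$Y_i=\theta_iN$. Since $\varphi_i\theta_i=g_i$, the map $\varphi_i$
carries $Y_i$ isomorphically onto $g_iN$, and $\theta_i\varphi_i$ is a
projection of $X_i$ onto $Y_i$.
\end{proof}

\begin{lem}\label{shrink}
Let $\alpha:T\to M$ and $\beta:M\to T$ satisfy $\beta\alpha\equiv 1$
modulo an ideal $I$. Then $T$ has a direct summand $T'$ such that
$T=T'+TI$ and $\alpha|_{T'}$ is split injective.
\end{lem}
\begin{proof}
Choose an idempotent $g=s\beta\alpha$ with $1-g=s'(1-\beta\alpha)$,
where $s,s'\in\End(T)$, and put $T'=gT$. Then $(1-g)T\subseteq TI$, and
$gs\beta$ is a left inverse of $\alpha|_{T'}$.
\end{proof}

We turn to graphs. No restriction is placed on the sets of vertices and
edges of a graph $E=(E^0,E^1,r,s)$. For a commutative unital ring $k$,
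the algebra $L_k(E)$ is generated by orthogonal idempotents $v\in E^0$
and elements $f,f^*$ $(f\in E^1)$, subject to
$$s(f)f=f=fr(f),\qquad r(f)f^*=f^*=f^*s(f),\qquad
f^*f'=\delta_{f,f'}r(f),$$
and to $v=\sum_{s(f)=v}ff^*$ whenever $s^{-1}(v)$ is finite and nonempty
(see \cite{AAS,To}). It is spanned by the monomials $\alpha\beta^*$,
where $\alpha,\beta$ are paths with the same range, and it is
$\Z$-graded by $\deg\alpha\beta^*=|\alpha|-|\beta|$. The finite sums of
distinct vertices are local units. A closed path is \emph{simple} if it
returns to its base only at its end, and \emph{condition (K)} says that
no vertex is the base of exactly one closed simple path. It implies that
every closed path $\gamma_1\cdots\gamma_m$ with $m\geq1$ has an
\emph{exit}, that is, an edge $f\ne\gamma_i$ with $s(f)=s(\gamma_i)$ for
some $i$.

\begin{theor}\label{known}
Let $E$ be a graph, $K$ a field and $L=L_K(E)$.
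\begin{enumerate}
\item $L$ is an exchange ring if and only if $E$ satisfies condition
(K), if and only if every ideal of $L$ is graded
{\rm(\cite{APS}, \cite{AA}, \cite[Sections 3 and 4]{G})}.
\item The monoid $V(L)$ of equivalence classes of idempotent matrices
over $L$ is separative {\rm(\cite{AMP}, \cite[Section 5]{G})}.
\item The quotient of $L$ by a graded ideal is isomorphic to a Leavitt
path algebra over $K$ {\rm(\cite[Sections 2.4 and 2.5]{AAS})}.
\item If every cycle has an exit and $0\ne z\in L$, then
$\alpha^*z\beta=\lambda w$ for some paths $\alpha,\beta$, some vertex
$w$ and some $\lambda\in K^\times$
{\rm(\cite[Theorem 2.2.11]{AAS})}.
\end{enumerate}
\end{theor}

For nonunital rings, the exchange property is understood in the sense of
\cite{Ara1}; it passes to corners and to factor rings. Following
\cite{NZ}, a possibly nonunital ring is \emph{clean} if each element has
the form $e+q$, with $e$ idempotent and $1+q$ invertible in the
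unitization. This agrees with the usual notion in the unital case, and
it implies the exchange property \cite[Theorem 2]{NZ}. A ring $L$ with
local units whose corners are all clean is itself clean. Indeed, if
$x\in hLh$ and $h+x=e+u$ is a clean decomposition in $hLh$, we may take
$q=u-h$.

\section{Borders of an endomorphism}

\begin{defi}
{\rm A \emph{border} of $x\in\End(M)$, of \emph{type} $(P,Q)$, is a
triple $(e,\iota,\pi)$ formed by an idempotent $e\in\End(M)$ and maps
$\iota:Q\to M$ and $\pi:M\to P$, such that $e\iota=\iota$, $\pi e=0$ and
$$G=\begin{pmatrix}x-e&\iota\\ \pi&0\end{pmatrix}:
M\oplus Q\longrightarrow M\oplus P$$
is an isomorphism.}
\end{defi}

For any border we have $\pi\iota=0$ and $M\oplus P\cong M\oplus Q$.
Writing
$G^{-1}=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, we
also have
\begin{equation}\label{inverse}
\begin{gathered}
a(x-e)+b\pi=1,\qquad a\iota=0,\qquad c\iota=1,\\
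(x-e)a+\iota c=1,\qquad \pi a=0,\qquad \pi b=1.
\end{gathered}
\end{equation}

\begin{lem}\label{balanced}
If $x$ has a border of type $(P,Q)$ with $P\cong Q$, then $x$ is clean
in $\End(M)$.
\end{lem}
\begin{proof}
Let $\varphi:P\to Q$ be an isomorphism. Put $z=\varphi-d$ and
$e'=e+\iota z\pi$. Then $e'$ is idempotent, because $e\iota=\iota$,
$\pi e=0$ and $\pi\iota=0$. The matrix
$$G'=\begin{pmatrix}x-e'&\iota\\ \pi&0\end{pmatrix}
=\begin{pmatrix}1&-\iota z\\0&1\end{pmatrix}G$$
is invertible, and the lower right entry of its inverse is
$c\iota z+d=\varphi$. If
$(G')^{-1}=\left(\begin{smallmatrix}a'&b'\\c'&\varphi
\end{smallmatrix}\right)$, direct multiplication shows that
$a'-b'\varphi^{-1}c'$ is a two-sided inverse of $x-e'$.
\end{proof}

\begin{prop}\label{exist}
Let $x,e\in\End(M)$, with $e$ idempotent, and suppose that $x-e$ is
invertible modulo an ideal $I$. Then $x$ has a border $(e',\iota,\pi)$
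with $e'\equiv e$ modulo $I$. In particular, taking $I=R$, every
endomorphism of $M$ has a border.
\end{prop}
\begin{proof}
Put $y=1-x$, $X_1=(1-e)M+MI$ and $X_2=eM+MI$. Since $x-e=x(1-e)-ye$ and
$MI=x(MI)+y(MI)$, we have $M=xX_1+yX_2$. By Lemma \ref{split} there are
submodules $Y\subseteq X_1$ and $B\subseteq X_2$ such that
$(x,y):Y\oplus B\to M$ is an isomorphism. In particular $y|_B$ has a
left inverse $\rho$. Then $\rho y$ is a retraction of $M$ onto $B$, so
$B$ is a direct summand of $M$.

We claim that $B+MI=eM+MI$. Given $m\in eM$, write $(x-e)m=xm_1+ym_2$
with $m_1\in Y$ and $m_2\in B$. Modulo $MI$, the right-hand side equals
$(x-e)(m_1-m_2)$. Hence $m\equiv m_1-m_2$, and applying $e$ gives
$m\equiv -m_2$. This proves the claim. Now let $e_1$ be any projection
of $M$ onto $B$, and put $e'=e_1+e_1e(1-e_1)$. This is again a
projection onto $B$. By the claim, $e_1e\equiv e$ and $ee_1\equiv e_1$,
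whence $e'\equiv e$ modulo $I$.

Let $B'=\ker e'$, and let $\nu$ be the quotient map from $M$ onto the
projective module $N=M/yB$. The map $\nu x$ is onto, and it agrees with
$\nu$ on $B$. Therefore $N=\nu x(B')+\nu(B)$. By Lemma \ref{split} there
are direct summands $A$ of $B'$ and $Q$ of $B$ such that
$(\nu x,\nu):A\oplus Q\to N$ is an isomorphism. Write $B'=A\oplus P$.
Let $\pi$ be the projection of $M=B\oplus A\oplus P$ onto $P$, and let
$\iota:Q\to M$ be the inclusion. Then $e'\iota=\iota$ and $\pi e'=0$.

Finally, $x-e'$ equals $-y$ on $B$ and $x$ on $A$. Thus
$(x-e',\iota):(B\oplus A)\oplus Q\to M$ is an isomorphism. As $\pi$ is
onto with kernel $B\oplus A$, the bordered matrix is an isomorphism.
\end{proof}

\begin{corol}\label{srone}
Every unital exchange ring of stable rank one is clean.
\end{corol}
\begin{proof}
Any $x\in R$ has a border, and its type satisfies
$R\oplus P\cong R\oplus Q$. A module whose endomorphism ring has stable
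rank one cancels from direct sums \cite{Ev}. So $P\cong Q$, and Lemma
\ref{balanced} applies.
\end{proof}

The next lemma is the argument of \cite{HN}, adapted to borders.

\begin{lem}\label{glue}
Let $x=(x_{ij})$ be an endomorphism of $M_1\oplus M_2$. Let
$(e_1,\iota_1,\pi_1)$ be a border of $x_{11}$, of type $(P_1,Q_1)$ and
with matrix $G_1$, and let $a$ be the upper left entry of $G_1^{-1}$. If
$(e_2,\iota_2,\pi_2)$ is a border of $x_{22}-x_{21}ax_{12}$, of type
$(P_2,Q_2)$, then
$(e_1\oplus e_2,\iota_1\oplus\iota_2,\pi_1\oplus\pi_2)$ is a border of
$x$, of type $(P_1\oplus P_2,Q_1\oplus Q_2)$.
\end{lem}
\begin{proof}
After reordering the summands, the bordered matrix of $x$ becomes
$$\begin{pmatrix}
x_{11}-e_1&\iota_1&x_{12}&0\\
\pi_1&0&0&0\\
x_{21}&0&x_{22}-e_2&\iota_2\\
0&0&\pi_2&0
\end{pmatrix}.$$
The upper left block $G_1$ is invertible. Its Schur complement is the
bordered matrix of $x_{22}-x_{21}ax_{12}$, which is invertible as well.
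\end{proof}

\begin{lem}\label{small}
If $W\lesssim F^n$, then every $x\in\End(W)$ has a border whose type
satisfies $F\oplus P\cong F\oplus Q$.
\end{lem}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Write
$W=M_1\oplus M_2$, with $M_1\lesssim F$ and $M_2\lesssim F^{n-1}$. By
Proposition \ref{exist}, $x_{11}$ has a border, of some type
$(P_1,Q_1)$. From $M_1\oplus P_1\cong M_1\oplus Q_1$ we get
$F\oplus P_1\cong F\oplus Q_1$. By induction, the endomorphism
$x_{22}-x_{21}ax_{12}$ of Lemma \ref{glue} has a border with
$F\oplus P_2\cong F\oplus Q_2$. That lemma now gives the result, since
$$F\oplus P_1\oplus P_2\cong F\oplus Q_1\oplus P_2\cong
F\oplus Q_1\oplus Q_2.\qedhere$$
\end{proof}

\section{Displaced summands}

To pass from $F\oplus P\cong F\oplus Q$ to cleanness, we need borders
whose type contains a copy of $F$ on both sides. They come from the
summands that $x$ moves off themselves.

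\begin{defi}
{\rm Let $x\in\End(M)$. A submodule $F$ of $M$ is \emph{displaced} by
$x$ if the map $F\oplus F\to M$, $(m,m')\mapsto m+xm'$, is split
injective. We denote by $D(x)$ the sum of the ideals $\tr(F)$, where $F$
runs over the submodules displaced by $x$.}
\end{defi}

\begin{rema}\label{test}
{\rm If $F$ is displaced, there is $\tau:M\to F$ with $\tau|_F=0$ and
$\tau x|_F=1$. Conversely, suppose that $\sigma:T\to M$ and
$\tau:M\to T$ satisfy $\tau\sigma=0$ and $\tau x\sigma=1$. Then
$$\begin{pmatrix}\tau\\ \tau x\end{pmatrix}
\begin{pmatrix}\sigma& x\sigma\end{pmatrix}
=\begin{pmatrix}0&1\\1&\tau x^2\sigma\end{pmatrix}$$
is invertible. Hence $\sigma T\cong T$ is displaced, and
$\tr(T)\subseteq D(x)$.}
\end{rema}

\begin{lem}\label{block}
Let $F$ be displaced by $x$. Write $M=F\oplus xF\oplus W$ and
$I=\tr(F)$, and identify $W/WI$ with $M/MI$. Then there is
$x'\in\End(W)$ such that:
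\begin{enumerate}
\item $x'$ and $x$ induce the same endomorphism of $M/MI$.
\item If $x'$ has a border of type $(P,Q)$, then $x$ has a border of
type $(F\oplus P,F\oplus Q)$, and the idempotents of the two borders
induce the same endomorphism of $M/MI$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $M_1=F\oplus xF$ and $M_2=W$, and identify $xF$ with $F$ by means of
$x$. Then
$x_{11}=\left(\begin{smallmatrix}0&*\\1&*\end{smallmatrix}\right)$. Take
$e_1=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$,
$\iota_1=\left(\begin{smallmatrix}1\\0\end{smallmatrix}\right)$ and
$\pi_1=(0\ \ 1)$. The matrix
$$G_1=\begin{pmatrix}-1&*&1\\1&*&0\\0&1&0\end{pmatrix}$$
is invertible whatever the starred entries are, so we have a border of
$x_{11}$ of type $(F,F)$. Put $x'=x_{22}-x_{21}ax_{12}$. Both assertions
follow from Lemma \ref{glue} and the equality $M_1=M_1I$.
\end{proof}

\begin{lem}\label{directed}
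Every element of $D(x)$ belongs to $\tr(F)$ for a single submodule $F$
displaced by $x$.
\end{lem}
\begin{proof}
Given displaced submodules $F_1$ and $F_2$, it is enough to find a
displaced $F$ with $\tr(F_1)+\tr(F_2)\subseteq\tr(F)$. Put $I=\tr(F_1)$,
write $M=F_1\oplus xF_1\oplus W$, and let $w$ be the projection onto
$W$. Since $w\equiv 1$ modulo $I$, the map $w|_{F_2}:F_2\to W$ has a
left inverse modulo $I$. By Lemma \ref{shrink}, $F_2$ has a direct
summand $T$ such that $F_2=T+F_2I$ and $w|_T$ is split injective. Write
$W=wT\oplus W'$, and let $w'$ be the projection of $M$ onto $W'$ along
$F_1\oplus xF_1\oplus wT$.

Choose $\tau:M\to F_2$ with $\tau|_{F_2}=0$ and $\tau x|_{F_2}=1$. As
$\ker w'\subseteq F_2+MI$, we have $\tau w'\equiv\tau$ modulo $I$. Hence
$\tau w'xw|_T$ is congruent to the inclusion of $T$ in $F_2$, and so
$w'xw|_T:T\to W'$ has a left inverse modulo $I$. A second application of
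Lemma \ref{shrink} gives a direct summand $T'$ of $T$ such that
$T=T'+TI$ and $w'xw|_{T'}$ is split injective.

Put $F=F_1\oplus wT'$. The map $(m,m')\mapsto m+xm'$, written as
$$(F_1\oplus F_1)\oplus wT'\oplus wT'\longrightarrow
(F_1\oplus xF_1)\oplus wT\oplus W',$$
is block triangular with split injective diagonal blocks. Thus $F$ is
displaced. Moreover, $I\subseteq\tr(F)$ and $F_2=T'+F_2I$, with
$T'\lesssim F$. Therefore $F_2\tr(F)=F_2$, that is,
$\tr(F_2)\subseteq\tr(F)$.
\end{proof}

\begin{prop}\label{modD}
Let $x\in R$, let $S=R/D(x)$, and let $\overline{x}$ be the image of $x$
in $S$. Then:
\begin{enumerate}
\item $\overline{x}$ is clean in $S$.
\item $\overline{x}$ commutes with every idempotent of $S$ modulo the
Jacobson radical of $S$.
\end{enumerate}
\end{prop}
\begin{proof}
(1). Take a border $(e,\iota,\pi)$ of $x$, of type $(P,Q)$. From
(\ref{inverse}) we obtain $ax\iota=\iota$ and $\pi xa=\pi$. Hence
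$$(ca)\iota=0,\qquad (ca)x\iota=1_Q,\qquad \pi(ab)=0,\qquad
\pi x(ab)=1_P.$$
By Remark \ref{test}, $QD(x)=Q$ and $PD(x)=P$. Reducing the bordered
matrix modulo $D(x)$, we see that $\overline{x}-\overline{e}$ is a unit.

(2). Let $p\in R$ be an idempotent, and put $z=(1-p)xp$. Given
$t\in zR$, choose an idempotent $g\in tR$ with $1-g\in(1-t)R$. We may
write $g=zr$ with $r=prg$. Let $\sigma:gR\to R$ and $\tau:R\to gR$ be
the left multiplications by $r$ and by $g(1-p)$. Then $\tau\sigma=0$ and
$\tau x\sigma=1$, so $g\in\tr(gR)\subseteq D(x)$. Thus $1-\overline{t}$
is right invertible for all $t\in zR$, which means that $\overline{z}$
lies in the radical of $S$. The same applies to $px(1-p)$. Now
$xp-px=(1-p)xp-px(1-p)$, and every idempotent of $S$ lifts to $R$.
\end{proof}

\section{Clean elements of exchange rings}

\begin{theor}\label{criterion}
Let $R$ be a unital exchange ring and let $x\in R$.
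\begin{enumerate}
\item If $D(x)=R$, then $x$ is clean.
\item If $R$ is separative, then $x$ is clean if and only if
$x-e-u\in D(x)$ for some idempotent $e$ and some unit $u$ of $R$.
\end{enumerate}
\end{theor}
\begin{proof}
(1). By Lemma \ref{directed}, $x$ displaces some $F$ with $\tr(F)=R$.
Take $W$ and $x'$ as in Lemma \ref{block}. Since $F$ is a generator,
$W\lesssim F^n$ for some $n$. By Lemma \ref{small}, $x'$ has a border
with $F\oplus P\cong F\oplus Q$. Then $x$ has a border of type
$(F\oplus P,F\oplus Q)$, and it is clean by Lemma \ref{balanced}.

(2). The condition is plainly necessary. Assume that it holds. By Lemma
\ref{directed}, $x-e-u\in I=\tr(F)$ for some displaced $F$. Take $W$ and
$x'$ as in Lemma \ref{block}. The map $\End(W)\to\End(W/WI)=R/I$ is
onto, so $e+I$ lifts to an idempotent $e_W\in\End(W)$, and $x'-e_W$ is
invertible modulo $I$. By Proposition \ref{exist} and Lemma \ref{block},
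$x$ has a border $(e',\iota,\pi)$, of some type $(P,Q)$, such that
$$e'-e\in I,\qquad F\lesssim P,\qquad F\lesssim Q.$$

The element $x-e'-u$ lies in $\tr(F)$. As an endomorphism of $R_R$ it
therefore factors through $T=F^n$ for some $n$, say
$x-e'=u+\alpha\beta$ with $\beta:R\to T$ and $\alpha:T\to R$. Consider
$$H=\begin{pmatrix}u&\alpha&\iota\\-\beta&1&0\\ \pi&0&0\end{pmatrix}:
R\oplus T\oplus Q\longrightarrow R\oplus T\oplus P.$$
The Schur complement of the central entry is the bordered matrix of $x$,
so $H$ is invertible. Consequently, the Schur complement of the entry
$u$ is an isomorphism $T\oplus Q\to T\oplus P$. Since $T\lesssim P^n$
and $T\lesssim Q^n$, separativity gives $P\cong Q$. By Lemma
\ref{balanced}, $x$ is clean.
\end{proof}

\begin{corol}\label{simple}
Every unital simple exchange ring is clean. In particular, unital purely
infinite simple rings and unital simple von Neumann regular rings are
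clean.
\end{corol}
\begin{proof}
If $D(x)=R$, use Theorem \ref{criterion} (1). If $D(x)=0$, use
Proposition \ref{modD} (1). Regular rings are exchange rings \cite{N},
and so are purely infinite simple rings \cite{Ara2}.
\end{proof}

\begin{corol}\label{lift}
A unital separative exchange ring in which units lift modulo every ideal
is clean.
\end{corol}
\begin{proof}
Lift the two summands given by Proposition \ref{modD} (1), and apply
Theorem \ref{criterion} (2).
\end{proof}

\begin{rema}
{\rm By a theorem of Perera \cite{Pe}, the only obstruction to lifting a
unit modulo an ideal $I$ of a separative exchange ring is its index in
$K_0(I)$. The lifting hypothesis cannot be omitted from Corollary
\ref{lift}. Indeed, Bergman's non-clean regular ring \cite{CY} has an
ideal of finite rank operators with a field as quotient, so it is
separative by the extension theorem of \cite{AGOP}. We do not know
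whether separativity can be omitted from Theorem \ref{criterion} (2).}
\end{rema}

For Leavitt path algebras we will not need to lift arbitrary units,
thanks to the next result.

\begin{prop}\label{scalars}
Let $R$ be a unital separative exchange algebra over a field $K$.
Suppose that:
\begin{enumerate}
\item Every factor ring of $R$ has zero Jacobson radical.
\item In every prime factor ring of $R$, the only elements commuting
with all idempotents are the scalars.
\end{enumerate}
Then $R$ is clean.
\end{prop}
\begin{proof}
Let $x\in R$ and $S=R/D(x)$. By Theorem \ref{criterion} (1) we may
assume $S\ne0$. By Proposition \ref{modD} (2) and hypothesis (1),
$\overline{x}$ commutes with all idempotents of $S$. As idempotents
lift, hypothesis (2) shows that $\overline{x}$ is a scalar modulo each
prime ideal of $S$. So the multiplicative set generated by the elements
$\overline{x}-\lambda$ $(\lambda\in K)$ meets every prime ideal, and
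hence contains $0$. Say $\prod_j(\overline{x}-\lambda_j)^{m_j}=0$, with
the $\lambda_j$ distinct. Then $\prod_j(\overline{x}-\lambda_j)$ lies in
every prime ideal, and it vanishes because $S$ is semiprime.

It follows that $\overline{x}=\sum_j\lambda_j\overline{g}_j$ for
orthogonal idempotents $\overline{g}_j$ with sum $1$. Lift these to
orthogonal idempotents $g_j\in R$ with sum $1$. Let $e=g_j$ if some
$\lambda_j$ is zero, and $e=0$ otherwise. Then
$u=\sum_j\lambda_jg_j-e$ is a unit and $x-e-u\in D(x)$. Apply Theorem
\ref{criterion} (2).
\end{proof}

\section{Clean Leavitt path algebras}

In this section $K$ is a field and $L=L_K(E)$.

\begin{lem}\label{eigen}
Let $E$ satisfy condition (K), let $v\in E^0$, and let $z\in vLv$
commute with all idempotents of $vLv$. Then $zq=\lambda q$ for some
nonzero idempotent $q\in vLv$ and some $\lambda\in K$.
\end{lem}
\begin{proof}
We may assume $z\neq0$. By Theorem \ref{known} (4),
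$\alpha^*z\beta=\lambda w$ with $\lambda\ne0$, where $\alpha$ and
$\beta$ are necessarily paths from $v$ to $w$. Let $\mu$ be any path
with source $w$. Since $z$ commutes with $\beta\mu\mu^*\beta^*$, we get
$$0\ne\lambda r(\mu)=\mu^*\alpha^*z\beta\mu
=(\mu^*\alpha^*\beta\mu)(\mu^*\beta^*z\beta\mu).$$
Thus $\mu^*\alpha^*\beta\mu\ne0$ for every such $\mu$.

In particular $\alpha^*\beta\ne0$. If $\alpha\ne\beta$, then
$\alpha^*\beta$ equals $\gamma$ or $\gamma^*$ for a closed path
$\gamma=\gamma_1\cdots\gamma_m$ based at $w$, with $m\ge1$. Take an exit
$f\ne\gamma_i$ with $s(f)=s(\gamma_i)$, and put
$\mu=\gamma_1\cdots\gamma_{i-1}f$. Then $\gamma^*\mu=0$ and
$\mu^*\gamma=0$, a contradiction. So $\alpha=\beta$, and the idempotent
$q=\beta\beta^*$ satisfies $zq=qzq=\lambda q$.
\end{proof}

\begin{prop}\label{corners}
If $E$ satisfies condition (K), then $A=pM_n(L)p$ is clean for every
idempotent $p\in M_n(L)$.
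\end{prop}
\begin{proof}
The ring $A$ is a corner of $M_n(hLh)$ for some finite sum of vertices
$h$. By Theorem \ref{known} (1) and (2), it is a separative exchange
algebra. We check the two hypotheses of Proposition \ref{scalars}.

Every ideal of $A$ has the form $pM_n(I)p$ for an ideal $I$ of $L$, and
the corresponding factor ring is a corner of $M_n(L/I)$. By Theorem
\ref{known} (1) and (3), $L/I$ is a Leavitt path algebra. Being an
exchange ring, it comes from a graph with condition (K). Thus the factor
rings of $A$ have the same form as $A$, and it suffices to check the
hypotheses for $A$ itself.

Let $0\ne z\in A$. Applying Theorem \ref{known} (4) to a nonzero entry
of $z$, we find a vertex $v$, a row $a=vap$ and a column $b=pbv$ over
$L$ such that $azb=v$. Then $g=zba$ is an idempotent in $zA$ which is
equivalent to $v$. In particular $g\neq0$, and $gAg\cong vLv$ as
$K$-algebras. This shows that $A$ has zero Jacobson radical.

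Now suppose that $A$ is prime and that $x\in A$ commutes with all
idempotents. Take $g$ as above, for $z=p$. Lemma \ref{eigen}, applied to
$xg\in gAg$, gives a nonzero idempotent $q\in A$ and $\lambda\in K$ with
$xq=qx=\lambda q$. For any $t\in A$, the element $q+(p-q)tq$ is
idempotent, so $x$ commutes with $(p-q)tq$. Therefore
$$(x-\lambda p)tq=(x-\lambda p)(p-q)tq=(p-q)tq(x-\lambda p)=0.$$
Since $A$ is prime, $x=\lambda p$, as required.
\end{proof}

\begin{theor}\label{main}
For an arbitrary graph $E$ and any field $K$, the following conditions
are equivalent:
\begin{enumerate}
\item $L_K(E)$ is clean.
\item $L_K(E)$ is an exchange ring.
\item $E$ satisfies condition (K).
\item $pM_n(L_K(E))p$ is clean for every $n\ge 1$ and every idempotent
$p\in M_n(L_K(E))$.
\end{enumerate}
\end{theor}
\begin{proof}
$(1)\Rightarrow(2)$ is \cite[Theorem 2]{NZ}.

$(2)\Rightarrow(3)$ is contained in Theorem \ref{known} (1).

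$(3)\Rightarrow(4)$ is Proposition \ref{corners}.

$(4)\Rightarrow(1)$. The ring $L_K(E)$ has local units and its corners
are clean, so the last observation of Section 1 applies.
\end{proof}

\section{Coefficients in a commutative ring}

Let $k$ be a nonzero commutative unital ring, and let $L=L_k(E)$. We
first recall that $L$ is a free $k$-module. At each vertex emitting a
finite nonzero number of edges, select one of those edges. Let
$\mathcal{B}$ be the set of monomials $\alpha\beta^*$, with
$r(\alpha)=r(\beta)$, in which $\alpha$ and $\beta$ do not end in the
same selected edge. The defining relations show that $\mathcal{B}$ spans
$L_\Z(E)$, and $\mathcal{B}$ is linearly independent in
$L_{\mathbb{Q}}(E)$ by \cite[Corollary 1.5.12]{AAS}. Hence $\mathcal{B}$
is a basis of $L=k\otimes L_\Z(E)$, and it contains the vertices.

\begin{lem}\label{content}
Let $t\in k$, and let $g\in tL$ be an idempotent. Then $g=\varepsilon g$
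for some idempotent $\varepsilon\in tk$.
\end{lem}
\begin{proof}
The coordinates of $g$ in $\mathcal{B}$ generate an ideal
$\mathfrak{a}\subseteq tk$. Since $g=g^2\in\mathfrak{a}^2L$, we have
$\mathfrak{a}=\mathfrak{a}^2$. Being finitely generated, $\mathfrak{a}$
is generated by an idempotent $\varepsilon$.
\end{proof}

\begin{theor}\label{coeff}
For a nonempty graph $E$ and a nonzero commutative unital ring $k$, the
following conditions are equivalent:
\begin{enumerate}
\item $L_k(E)$ is clean.
\item $L_k(E)$ is an exchange ring.
\item Either $E$ is acyclic and $k$ is an exchange ring, or $E$
satisfies condition (K) and $k$ has Krull dimension zero.
\item $pM_n(L_k(E))p$ is clean for every $n\ge1$ and every idempotent
$p\in M_n(L_k(E))$.
\end{enumerate}
\end{theor}
\begin{proof}
$(4)\Rightarrow(1)\Rightarrow(2)$ hold as in Theorem \ref{main}.

$(2)\Rightarrow(3)$. For a maximal ideal $\mathfrak{m}$ of $k$, the
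factor ring $L_{k/\mathfrak{m}}(E)$ is an exchange ring, so $E$
satisfies condition (K). Let $v$ be a vertex and $t\in k$. The exchange
property of $vLv$ gives an idempotent $g\in tL$ with $v-g\in(1-t)L$.
Take $\varepsilon\in tk$ as in Lemma \ref{content}. Then
$(1-\varepsilon)v=(1-\varepsilon)(v-g)\in(1-t)L$, whence
$1-\varepsilon\in(1-t)k$. Thus $k$ is an exchange ring.

It remains to exclude that $E$ has a cycle $\gamma$, based at some
vertex $v$, while $k$ has a nonmaximal prime ideal. Factoring out that
ideal, we may assume that $k$ is a domain containing a nonzero nonunit
$t$. There are an idempotent $g\in t\gamma L$ and an element $z\in vLv$
with $v-g=(v-t\gamma)z$. By Lemma \ref{content}, $g=0$. Let $z_l$ and
$z_h$ be the nonzero homogeneous components of $z$ of lowest and highest
degree. We have $t\gamma z_h\ne0$, because $\gamma^*\gamma=v$ and $L$ is
torsion-free. So $v=(v-t\gamma)z$ has nonzero components in the two
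distinct degrees $l$ and $h+|\gamma|$, which is impossible.

$(3)\Rightarrow(4)$. Put $A=pM_n(L)p$ and let $x\in A$.

\underline{Case 1}. $E$ is acyclic and $k$ is an exchange ring. The
entries of $p$ and $x$ lie in the subalgebra $B$ generated by the
vertices, edges and ghost edges of some finite subgraph $X$. For
$w\in X^0$, put
$$q_w=w-\sum_{f\in X^1,\ s(f)=w}ff^*.$$
Then $q_wf=0=f^*q_w$ for all $f\in X^1$. Hence the elements
$\alpha q_w\beta^*$, where $\alpha,\beta$ are paths in $X$ ending at
$w$, multiply as systems of matrix units, with one system for each $w$.
They span $B$, because repeated substitution of
$w=q_w+\sum f\,r(f)f^*$ terminates in a finite acyclic graph. So $B$ is
a factor ring of a finite product of matrix rings over $k$. Commutative
exchange rings have stable rank one \cite{Yu}, and stable rank one
passes to matrix rings, finite products, factor rings and corners
\cite{Va}. Thus $pM_n(B)p$ is an exchange ring of stable rank one, and
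$x$ is clean by Corollary \ref{srone}.

\underline{Case 2}. $E$ satisfies condition (K) and $k$ has dimension
zero. If $\mathfrak{n}$ is the nilradical of $k$, then $\mathfrak{n}A$
is a nil ideal, and idempotents and units lift modulo it. So we may
assume that $k$ is reduced, and hence von Neumann regular. Let
$\mathfrak{m}$ be a maximal ideal of $k$. The ring $A/\mathfrak{m}A$ is
a corner of $M_n(L_{k/\mathfrak{m}}(E))$, so it is clean by Theorem
\ref{main}. Choose $e,y\in A$ such that
$$e^2-e,\qquad (x-e)y-p,\qquad y(x-e)-p$$
lie in $\mathfrak{m}A$. Finitely generated ideals of $k$ are generated
by idempotents, so these three elements are annihilated by an idempotent
$\varepsilon_{\mathfrak{m}}\in k\setminus\mathfrak{m}$. Then
$\varepsilon_{\mathfrak{m}}x$ is clean in $\varepsilon_{\mathfrak{m}}A$.
The idempotents $\varepsilon_{\mathfrak{m}}$ generate the unit ideal.
Therefore $1=\varepsilon_1+\dots+\varepsilon_m$ for orthogonal
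idempotents $\varepsilon_j\in k$, each of which is a multiple of some
$\varepsilon_{\mathfrak{m}}$. Every component of $x$ in
$A=\prod_j\varepsilon_jA$ is clean, and so is $x$.
\end{proof}

\end{document}
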